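\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{Lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{{\rm i}}
\newcommand{\ds}{{\slash\!\!\!\partial}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}

\title{Twisted fluctuations of the metric as module maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
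We give a short proof of the theorem of Landi and Martinetti that twisted-gauged Dirac operators arise from Morita equivalence. The twisted commutator is an inner derivation in the bimodule of all linear maps on the domain of the Dirac operator. In this bimodule a connection becomes a module map, whose evaluation on spinors is the covariant Dirac operator. One argument covers both right and left modules. The twisted law of gauge transformation and the conditions for self-adjointness follow in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative geometry, gauge fields appear when a spectral triple $(\A,\HH,D)$ is carried along a Morita equivalence of $\A$ with itself. This requires a connection, whose $1$-form is added to the Dirac operator \cite{C96}. In a twisted spectral triple \cite{CM}, commutators with $D$ give way to $[D,a]_\rho=Da-\rho(a)D$, where $\rho$ is an automorphism of $\A$. Given a real structure $J$ with $JD=\epsilon'DJ$, one then considers the \emph{twisted-gauged Dirac operators}
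\begin{equation}\label{gauged}
D_\omega=D+\omega+\epsilon'J\omega J^{-1},\qquad \omega=\sum\nolimits_j a_j[D,b_j]_\rho .
\end{equation}
They were used in \cite{DM} to add a scalar field to the standard model, and were studied in general in \cite{LM16}.

The main result of Landi and Martinetti in \cite{LM} is that these operators also come from Morita equivalence. It has three parts (numbers refer to the second arXiv version):
\begin{itemize}
\item a connection on a right or left module to which $\rho$ lifts defines a covariant Dirac operator \cite[Props.~3.5, 3.9]{LM};
\item when the module is $\A$, this operator is $D+\omega$, respectively $D+\epsilon'J\omega J^{-1}$ \cite[Cors.~3.6, 3.11]{LM};
\item the two constructions in succession give an operator that is compatible with $J$ exactly when it has the form \eqref{gauged} \cite[Prop.~3.13]{LM}.
\end{itemize}
Their proof moves the connection and the Dirac operator separately to a tensor product over $\mathbb C$. Neither descends to the tensor product over $\A$, so the two obstructions are computed and seen to cancel. The result is made explicit through the Grassmann connection. A bimodule of opposite $1$-forms is then built, and each step is repeated for left modules.

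Our proof treats $D$ itself as an unbounded $1$-form. In the bimodule $\cL$ of all linear maps from the domain of $D$ to $\HH$, with $a\cdot T\cdot b=\rho(a)Tb$, one has $[D,a]_\rho=D\cdot a-a\cdot D$. The Leibniz rule for a connection $\nabla$ then says that
\begin{equation}\label{idea}
\eta\longmapsto\eta\ot D+\nabla\eta
\end{equation}
is a module map. This has three consequences:
\begin{itemize}
\item the covariant operator is a composition of maps already defined over $\A$, so there is no obstruction to compute and no need for a Grassmann connection;
\item only an algebra, an automorphism and an operator are involved, so left modules are the special case of the opposite algebra;
\item a gauge transformation conjugates the map \eqref{idea}, and on $\cL$ this conjugation is $T\mapsto\rho(u)Tu^{-1}$.
\end{itemize}
After fixing notation in \S\ref{sec:triples}, we prove the three parts of the theorem in \S\ref{sec:morita} (Proposition~\ref{core}, Corollary~\ref{sides} and Proposition~\ref{main}). The gauge transformations and the self-adjointness results of \cite{LM} are recovered in \S\ref{sec:gauge} and \S\ref{sec:sa}. No result of \cite{LM} is used in the proofs.

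The device \eqref{idea} is borrowed from the theory of inner differential calculi. There, the form implementing the differential defines a gauge invariant connection, from which any other connection differs by a module map. This goes back to Dubois-Violette, Kerner and Madore \cite{DKM}; see also \cite{Mas} and \cite[Lemma~6.1]{DMH}. It is close to Atiyah's description of connections as splittings \cite{At}. Our contribution is to apply it to twisted spectral triples, by enlarging the bimodule of $1$-forms until it contains $D$. The averaging that ends the proof of Proposition~\ref{main} is that of \cite{LM}.

Among related works, Ponge and Wang \cite{PW} had earlier coupled a twisted Dirac operator to a right module, for the purposes of index theory. Martinetti and Zanchettin \cite{MZ} extend \cite{LM} beyond self-Morita equivalence and beyond the first-order condition, quoting \cite{LM} for the existence of the covariant operator. Magee and D\k{a}browski \cite{MD} adapt the left-module construction of \cite{LM} to twisted real structures.

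\section{Real twisted spectral triples}\label{sec:triples}

Let $\A$ be a unital involutive algebra represented on a Hilbert space $\HH$. Let $D$ be a self-adjoint operator with compact resolvent, whose domain $V$ is stable under $\A$. These form a \emph{twisted spectral triple} for an automorphism $\rho$ of $\A$ if every $[D,a]_\rho$ is bounded and
\begin{equation}\label{reg}
\rho(a^*)=\rho^{-1}(a)^*,\qquad\text{equivalently}\qquad \rho(\rho(a)^*)=a^* .
\end{equation}
A \emph{grading} is a self-adjoint unitary $\Gamma$ commuting with $\A$ and anticommuting with $D$. A \emph{real structure} is an antiunitary $J$ with $J^2=\epsilon$, $JD=\epsilon'DJ$ and, in the graded case, $J\Gamma=\epsilon''\Gamma J$, for three signs $\epsilon,\epsilon',\epsilon''$. In particular $JV=V$.

The opposite algebra $\A^\circ$ acts on $\HH$ by $a^\circ=Ja^*J^{-1}$, and we put $\psi a:=a^\circ\psi$. It carries the automorphism $\rho^\circ(a^\circ):=(\rho^{-1}(a))^\circ$. The order-zero and first-order conditions are required to hold:
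\begin{equation}\label{order}
ab^\circ=b^\circ a,\qquad [D,a]_\rho\,b^\circ=\rho^\circ(b^\circ)\,[D,a]_\rho\qquad\forall a,b\in\A .
\end{equation}

Let $\cL$ be the space of all linear maps $V\to\HH$. Bounded operators are identified with their restrictions to $V$. Throughout, $(\cC,\sigma)$ stands for either of the pairs $(\A,\rho)$ and $(\A^\circ,\rho^\circ)$. Then $\cL$ is a $\cC$-bimodule, and twisted commutators are inner derivations:
\begin{equation}\label{inner}
a\cdot T\cdot b:=\sigma(a)\,T\,b,\qquad [T,a]_\sigma=T\cdot a-a\cdot T\qquad (a,b\in\cC,\ T\in\cL).
\end{equation}
As for any derivation, the finite sums $\sum_j a_j\cdot[T,b_j]_\sigma$ form a sub-bimodule, denoted $\Omega^1_T(\cC,\sigma)$. We abbreviate
\[
\Omega:=\Omega^1_D(\A,\rho),\qquad\Omega^\circ:=\Omega^1_D(\A^\circ,\rho^\circ).
\]
Since $\rho$ is onto, $\Omega$ consists of the bounded operators $\omega$ in \eqref{gauged}.

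Finally, set $\hat a:=(a^*)^\circ=JaJ^{-1}$ and $\ov T:=\epsilon'JTJ^{-1}$. The bar is an antilinear involution of $\cL$ that fixes $D$, and $D_\omega=D+\omega+\ov\omega$.

\begin{Lemma}\label{conj}
For $a,b\in\A$, $T\in\cL$ and $\omega\in\Omega$ one has
\begin{gather}
\ov{a\cdot T\cdot b}=\hat a\cdot\ov T\cdot\hat b,\qquad \ov\Omega=\Omega^\circ,\label{bar}\\
\hat a\cdot\omega=\omega\cdot\hat a,\qquad a\cdot\ov\omega=\ov\omega\cdot a .\label{central}
\end{gather}
\end{Lemma}
\begin{proof}
By \eqref{reg}, $\rho^\circ(\hat a)=\widehat{\rho(a)}$. This gives the first identity, and the second follows because $\ov D=D$. The third holds for $\omega=b[D,c]_\rho$ by \eqref{order}, hence on $\Omega$. The fourth is its conjugate.
\end{proof}

\section{Twisted fluctuations from Morita equivalence}\label{sec:morita}

\subsection{Connections as module maps}

Fix $T\in\cL$ and a right $\cC$-module $\E$.

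\begin{dfn}\label{def}
A \emph{lift} of $\sigma$ is a linear bijection $\wt\sigma$ of $\E$ with $\wt\sigma(\eta a)=\wt\sigma(\eta)\sigma(a)$. A \emph{connection} for $T$ is a linear map $\nabla:\E\to\E\ot_\cC\Omega^1_T(\cC,\sigma)$, written $\nabla\eta=\eta_{(0)}\ot\eta_{(1)}$ with an implicit sum, such that
\begin{equation}\label{leib}
\nabla(\eta a)=(\nabla\eta)\cdot a+\eta\ot[T,a]_\sigma .
\end{equation}
\end{dfn}

\begin{prop}\label{core}
For any lift and any connection, the formula
\begin{equation}\label{cov}
T_\nabla(\eta\ot\psi):=\wt\sigma(\eta)\ot T\psi+\wt\sigma(\eta_{(0)})\ot\eta_{(1)}\psi
\end{equation}
defines a linear map $\E\ot_\cC V\to\E\ot_\cC\HH$. For $\E=\cC$ and $\wt\sigma=\sigma$, the operators $T_\nabla$ are exactly the $T+\omega$ with $\omega\in\Omega^1_T(\cC,\sigma)$.
\end{prop}
\begin{proof}
Define $\Phi:\E\to\E\ot_\cC\cL$ by $\Phi(\eta):=\eta\ot T+\nabla\eta$. It is a module map, since by \eqref{leib} and \eqref{inner}
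\[
\Phi(\eta a)=\eta\ot\big(a\cdot T+[T,a]_\sigma\big)+(\nabla\eta)\cdot a=\Phi(\eta)\cdot a .
\]
The evaluation
\[
\ev:\E\ot_\cC\cL\ot_\cC V\to\E\ot_\cC\HH,\qquad \eta\ot S\ot\psi\mapsto\wt\sigma(\eta)\ot S\psi,
\]
is well defined, because $(S\cdot a)\psi=S(a\psi)$ and $\wt\sigma(\eta a)\ot S\psi=\wt\sigma(\eta)\ot(a\cdot S)\psi$. Formula \eqref{cov} is the composition
\begin{equation}\label{fact}
T_\nabla=\ev\circ(\Phi\ot\id).
\end{equation}
If $\E=\cC$, identify $\cC\ot_\cC M$ with $M$ for every left module $M$. By \eqref{leib}, the connections are the maps $a\mapsto\omega\cdot a+[T,a]_\sigma$, with $\omega=\nabla1$ an arbitrary form. Taking $\eta=1$ in \eqref{cov} gives $T_\nabla=T+\omega$.
\end{proof}

For a Morita equivalence, $\E=p\,\cC^N$ is finite projective and hermitian. Then $T_\nabla$ is an operator on the Hilbert space $p\HH^N$, with dense domain $pV^N$.

\subsection{Right and left modules}

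For a right $\A$-module $\E_R$ with lift $\wt\rho$, the operator $\wt D_R$ of \cite{LM} is \eqref{cov} with $(\cC,\sigma)=(\A,\rho)$ and $T=D$.\footnote{The lift in \cite[Assumption~3.3]{LM} is printed as $\wt\rho(\eta a)=\eta\rho(a)$, but it is used there as in Definition~\ref{def}. Likewise, the relation $D'J=\epsilon'D'J$ in \cite[Prop.~3.13]{LM} stands for $JD'=\epsilon'D'J$, as its proof shows.}

For a left $\A$-module $\E_L$, the data in \cite{LM} are a lift, with $\wt\rho(a\zeta)=\rho(a)\wt\rho(\zeta)$, and a connection $\nabla^\circ\zeta=\zeta_{(-1)}\ot\zeta_{(0)}\in\Omega^\circ\ot_\A\E_L$ with
\[
\nabla^\circ(a\zeta)=a\,\nabla^\circ\zeta+[D,a^\circ]_{\rho^\circ}\ot\zeta .
\]
Here $a,b\in\A$ act on the left and on the right of $\omega^\circ\in\Omega^\circ$ to give $b^\circ\cdot\omega^\circ\cdot a^\circ$. The covariant operator is
\begin{equation}\label{left}
\wt D_L(\psi\ot\zeta):=D\psi\ot\wt\rho^{\,-1}(\zeta)+\zeta_{(-1)}\psi\ot\wt\rho^{\,-1}(\zeta_{(0)}).
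\end{equation}
Regard $\E_L$ as a right $\A^\circ$-module by $\zeta a^\circ:=a\zeta$, and write tensor products in reverse order. Then $\wt\rho^{\,-1}$ is a lift of $\rho^\circ$, the Leibniz rule is \eqref{leib}, and \eqref{left} is \eqref{cov} for $(\cC,\sigma)=(\A^\circ,\rho^\circ)$. Proposition~\ref{core} and the equality $\Omega^\circ=\ov\Omega$ therefore give the following.

\begin{cor}\label{sides}
The operators $\wt D_R$ and $\wt D_L$ are well defined on $\E_R\ot_\A V$ and $V\ot_\A\E_L$. When the module is $\A$ with lift $\rho$, they are exactly the operators $D+\omega$ and $D+\epsilon'J\omega J^{-1}$, respectively, with $\omega\in\Omega$.\qed
\end{cor}

\subsection{Compatibility with the real structure}

\begin{prop}\label{main}
Fluctuate $D$ by the right module $\A$, then fluctuate the result by the left module $\A$. The operators so obtained are exactly
\[
D'=D+\omega_R+\epsilon'J\omega_LJ^{-1},\qquad\omega_R,\omega_L\in\Omega .
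\]
One has $JD'=\epsilon'D'J$ if and only if $D'=D+\omega+\epsilon'J\omega J^{-1}$ for some $\omega\in\Omega$.
\end{prop}
\begin{proof}
The first step gives any $T=D+\omega_R$. By \eqref{central}, $[T,\hat a]_{\rho^\circ}=[D,\hat a]_{\rho^\circ}$, so that $\Omega^1_T(\A^\circ,\rho^\circ)=\Omega^\circ=\ov\Omega$. By Proposition~\ref{core}, the second step adds an arbitrary $\ov{\omega_L}$.

The relation $JD'=\epsilon'D'J$ means $\ov{D'}=D'$, and every $D_\omega$ satisfies it. Conversely, it implies $D'=\frac12(D'+\ov{D'})=D_\omega$ with $\omega=\frac12(\omega_R+\omega_L)$.
\end{proof}

This completes the proof of the main theorem of \cite{LM}.

\begin{rem}
Whenever $D'$ is self-adjoint, $(\A,\HH,D')$ is again a twisted spectral triple. Indeed, $D'-D$ is bounded, so $D'$ has compact resolvent, and $[D',a]_\rho=[D+\omega_R,a]_\rho$ lies in $\Omega$ by \eqref{central}. In particular the first-order condition persists. A grading anticommutes with $\Omega$ and $\ov\Omega$, hence with $D'$. For $D'=D_\omega$ the triple is therefore real, with the same $J$ and the same signs.
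\end{rem}

\section{Gauge transformations}\label{sec:gauge}

\subsection{The gauge potential}

Keep the setting of Definition~\ref{def}. An automorphism $u$ of the module $\E$, for instance a unitary endomorphism, sends $\nabla$ to $\nabla^u:=(u\ot\id)\nabla u^{-1}$. This is a connection, as one sees by applying $u\ot\id$ to \eqref{leib} with $u^{-1}\eta$ in place of $\eta$.

\begin{prop}\label{gauge}
One has $T_{\nabla^u}=(\wt\sigma u\wt\sigma^{-1}\ot\id)\,T_\nabla\,(u^{-1}\ot\id)$.
\end{prop}
\begin{proof}
The map $\eta\mapsto\eta\ot T$ is unchanged under conjugation by $u$. The module map attached to $\nabla^u$ is thus $(u\ot\id)\Phi u^{-1}$. Insert this in \eqref{fact}.
\end{proof}

Now let $u\in\A$ be unitary. It acts on $\E_R=\A$ by $\eta\mapsto u\eta$. It acts on $\E_L=\A$ by $\zeta\mapsto\zeta u^*$, which is left multiplication by $\hat u$ on $\A^\circ$.

\begin{cor}\label{potential}
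The potentials $\omega_R$ and $\omega_L$, and hence their average, transform by
\[
\omega\longmapsto\omega^u:=\rho(u)[D,u^*]_\rho+\rho(u)\,\omega\,u^* .
\]
\end{cor}
\begin{proof}
By Proposition~\ref{gauge}, the operators $D+\omega$ and $D+\ov\omega$ are sent to
\begin{equation}\label{two}
u\cdot(D+\omega)\cdot u^*=D+\omega^u,\qquad \hat u\cdot(D+\ov\omega)\cdot\hat u^*=D+\ov{\omega^u}.
\end{equation}
The first equality is the definition of $\omega^u$, and the second is its conjugate by \eqref{bar}.
\end{proof}

\subsection{The twisted adjoint action}

Put $U:=\Ad(u)=u\hat u$ and $\rho(U):=\rho(u)\widehat{\rho(u)}$. By the order-zero condition, the unitary $U$ commutes with $J$.

\begin{prop}\label{ad}
For every $\omega\in\Omega$ one has $\rho(U)\,D_\omega\,U^*=D_{\omega^u}$.
\end{prop}
\begin{proof}
By \eqref{central}, conjugation by $u$ in $\cL$ fixes $\ov\Omega$ pointwise, and conjugation by $\hat u$ fixes $\Omega$ pointwise. So \eqref{two} gives
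\begin{equation}\label{steps}
u\cdot D_\omega\cdot u^*=D+\omega^u+\ov\omega,\qquad
\hat u\cdot(D+\omega^u+\ov\omega)\cdot\hat u^*=D_{\omega^u}.
\end{equation}
By the order-zero condition, these two operations compose to $T\mapsto\rho(U)TU^*$.
\end{proof}

\section{Self-adjointness}\label{sec:sa}

\subsection{The criterion}

The next statement is \cite[Prop.~5.2]{LM}. The commutator is taken with the gauged operator, following the convention set at the start of the proof given there.

\begin{prop}\label{sa}
Let $D_\omega$ be self-adjoint, let $u\in\A$ be unitary, and put $\beta:=[D_\omega,\rho(u)^*u]_\rho$. Then $D_{\omega^u}$ is self-adjoint if and only if $J\alpha J^{-1}=-\epsilon'\alpha$, where $\alpha$ is either of the operators $u\beta u^*$ and $u^\circ\beta\,(u^*)^\circ$.
\end{prop}
\begin{proof}
Let $\theta:=\omega^u-\omega$, a bounded operator, so that $D_{\omega^u}=D_\omega+\theta+\ov\theta$. Since the bar commutes with taking adjoints, $D_{\omega^u}$ is self-adjoint if and only if $\alpha:=\theta^*-\theta$ satisfies $\alpha+\ov\alpha=0$. By \eqref{steps}, $\theta=\rho(u)D_\omega u^*-D_\omega$. Hence, on $V$,
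\[
\alpha=uD_\omega\rho(u)^*-\rho(u)D_\omega u^*=u\beta u^*,
\]
because $\rho(\rho(u)^*u)=u^*\rho(u)$ by \eqref{reg}. The other choice is $U^*\alpha U$. It gives the same condition, since $U$ commutes with $J$.
\end{proof}

\subsection{The minimal twist of a spin manifold}

Let $\M$ be a closed spin manifold of even dimension. Denote by $\ds=-\ii\gamma^\mu\nabla_\mu$ its Dirac operator, by $\Gamma$ the chirality and by $J$ the charge conjugation. In the minimal twist \cite{LM16}, a pair $(f,g)\in\A=C^\infty(\M)\oplus C^\infty(\M)$ acts as $f$ on positive spinors and as $g$ on negative ones, and $\rho$ exchanges $f$ and $g$. One has $\epsilon'=1$, and $JfJ^{-1}=f^*$ for a function $f$. The sign $\epsilon''$ is $1$ in $KO$-dimension $0,4$ and $-1$ in $KO$-dimension $2,6$. Accordingly $\hat a=a^*$ in the first case and $\hat a=\rho(a)^*$ in the second. For a $1$-form $\xi$ on $\M$ we write $c(\xi)=\gamma^\mu\xi_\mu$.

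\begin{prop}[{\cite[Props.~5.4, 5.5]{LM}}]
In $KO$-dimension $0,4$, the self-adjoint fluctuations of $\ds$ are the operators $\ds+\ii c(\xi)\Gamma$ with $\xi$ real, and each is fixed by every gauge transformation.

In $KO$-dimension $2,6$, the only self-adjoint fluctuation is $\ds$. Its transform by $u=(u_1,u_2)$ is self-adjoint if and only if $u_1u_2^*$ is locally constant, that is, $[\ds,\rho(u)^*u]_\rho=0$.
\end{prop}
\begin{proof}
Since $[\ds,a]_\rho=-\ii\gamma^\mu\partial_\mu a$, the space $\Omega$ is the complex span of the self-adjoint operators $c(\xi)$ and $\ii c(\xi)\Gamma$ with $\xi$ real. For real functions $f,g$, the bar fixes $f[\ds,g]=-\ii c(f\,dg)$. It therefore multiplies $c(\xi)$ by $-1$ and $\ii c(\xi)\Gamma$ by $\epsilon''$. So the operators $\omega+\ov\omega$ are the elements of $\Omega$ fixed by the bar. A self-adjoint one can be written $X=c(\xi')+\ii c(\xi)\Gamma$ with $\xi,\xi'$ real, and then
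\[
X=\tfrac12(X+\ov X)=\tfrac12(1+\epsilon'')\,\ii c(\xi)\Gamma .
\]
This gives both lists of fluctuations.

If $\epsilon''=1$, then $U=\rho(U)=1$, and Proposition~\ref{ad} gives the invariance. If $\epsilon''=-1$, write locally $u_1u_2^*=e^{\ii\varphi}$. Then $U=\rho(u)^*u=e^{\ii\varphi\Gamma}$ and $\rho(U)=U^*$, so that
\[
\rho(U)\,\ds\,U^*=\ds-c(d\varphi)\Gamma .
\]
The last term is skew-adjoint, so this operator is self-adjoint exactly when $d\varphi=0$.
\end{proof}

\end{document}
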